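\documentclass{article}
\usepackage{amsmath,amssymb}
\def\n{\noindent}
\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\F{\mathbf{F}}
\def\C{\mathbf{C}}
\def\G{\Gamma}
\def\l{\ell}
\def\r{\rho}
\def\GL{\mathbf{GL}}
\def\SL{\mathbf{SL}}
\def\Fb{\overline{\F}_\l}
\def\Qb{\overline{\Q}}
\def\rb{\overline{\rho}}
\def\Fr{\mathrm{Frob}}
\def\End{\mathrm{End}}

\begin{document}

\title{A Frobenius criterion for the independence of $\l$-adic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\n{\bf Introduction}

\medskip

Let $k$ be a number field with absolute Galois group $\G_k$, and consider a compatible system
$$\r_\l:\G_k\to\GL_n(\Q_\l).$$
One expects the image of $\G_k$ in $\prod_\l\GL_n(\Q_\l)$ to be as large as the Zariski closures of the $\r_\l(\G_k)$ allow. This requires the $\r_\l$ to be almost independent, and their reductions modulo $\l$ to have large image.

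Serre [Se 10] proved almost independence under a hypothesis (PST) on the bad places: after one finite extension of $k$, the same for all $\l$, inertia at the places prime to $\l$ acts through a pro-$\l$-group. For other base fields, see [GP 13] and [BGP 18]. The same hypothesis enters Hui's theorem on the rank of the image modulo $\l$ [Hu 15]. It holds in the cohomology of varieties, but it is not known to follow from compatibility. For general compatible systems, the known large image theorems hold on a set of primes of density~1 ([La 95], [PSW 18], [BH 26]). The independence of $\l$ recently announced by OpenAI, as reported in [Le 26], concerns the Zariski closures and not the compact groups studied here.

We show that Frobenius elements can replace (PST). Suppose that their eigenvalues are Weil numbers and that the inertia weights at $\l$ are bounded, and assume nothing at the bad places. Then Serre's independence theorem and Hui's lower bound for the rank hold outside a set of primes which has $O(\log\log x)$ elements up to $x$.

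This falls short of the full expectation. We do not prove that the exceptional set is finite. We also obtain no new case of the Mumford--Tate conjecture, or of Larsen's maximality conjecture for the cohomology of varieties.

The statements are in \S2 and are proved in \S\S7--8. The new ingredient is a bound for the ramification of characters modulo $\l$ (Theorem 3, \S5). The other tools are recalled in \S4 and \S6.

\bigskip
\n{\bf \S1. Independence and sparse sets.}

\smallskip

As in [Se 10], continuous homomorphisms $\r_i$ defined on a profinite group $\G$ are called {\it independent} if $\G\to\prod\r_i(\G)$ is onto. They are {\it almost independent} if their restrictions to some open subgroup are independent.

We call a set $E$ of primes {\it sparse} if there is a constant $C$ with
$$\prod_{\l\in E,\ \l\leqslant x}\l\ \leqslant\ x^C\qquad\hbox{for all }x\geqslant2.$$
Such a set has at most $2C$ elements in any interval $[y,y^2]$ with $y\geqslant 2$. It therefore has $O(\log\log x)$ elements up to $x$. The Fermat primes form a sparse set. Adding finitely many primes to a sparse set leaves it sparse.

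\bigskip
\n{\bf \S2. Statement of the theorems.}

\smallskip

The data are a number field $k\subset\Qb$, a set $L$ of primes, and for each $\l\in L$ a continuous representation $\r_\l:\G_k\to\GL_n(\Q_\l)$. We write $\rb_\l:\G_k\to\GL_n(\F_\l)$ for its semisimplified reduction. A finite place $v$ has residue characteristic $p_v$, norm $Nv$ and inertia group $I_v$, the last being defined up to conjugacy.

\smallskip
\n 2.1. There are two hypotheses on Frobenius elements.

\smallskip
\n(C) {\it There are a finite set $S$ of finite places and polynomials $P_v\in\Q[T]$, for $v\notin S$, with the following property. If $v\notin S$ and $\l\neq p_v$, then $\r_\l$ is unramified at $v$ and $\r_\l(\Fr_v)$ has characteristic polynomial $P_v$.}

\smallskip
\n(P) {\it There is an integer $h\geqslant 1$ such that, for every $v\notin S$ and every root $\alpha$ of $P_v$, the numbers $Nv^h\alpha$ and $Nv^h\alpha^{-1}$ are algebraic integers, and all complex conjugates of $\alpha$ have absolute value $Nv^{w/2}$ for some integer $w=w(\alpha)$.}

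\smallskip
\n 2.2. There is one hypothesis at $\l$. Let $\l$ be unramified in $k$ and let $v\mid\l$. We say that a character $\psi:I_v\to\Fb^\times$ has {\it amplitude} $\leqslant h$ if
$$\psi=\omega^{a_0+a_1\l+\dots+a_{m-1}\l^{m-1}},\qquad|a_i|\leqslant h,\eqno(1)$$
where $\omega$ is a fundamental character of some level $m$ [Se 72, \S1].

\smallskip
\n(W) {\it There is an integer $h$ such that, for almost all $\l\in L$ and all $v\mid\l$, the Jordan--H\"older factors of $\rb_\l|I_v$ over $\Fb$ have amplitude $\leqslant h$.}

\smallskip
\n[``Almost all'' means all but finitely many. We use the same $h$ in (P) and (W).]

\smallskip
\n 2.3. The main result is the following.

\smallskip
\n{\bf Theorem 1.} {\it Assume} (C), (P) {\it and} (W). {\it There are a sparse set $E\subset L$ and a finite extension of $k$ over which the $\r_\l$, for $\l\in L-E$, are independent.

One can choose $E$, and a real number $\delta>0$, so that for almost all $\l\in E$ there is a place $v\in S$ with $|\rb_\l(I_v)|\geqslant\l^\delta$.}

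\smallskip

Removing finitely many primes does not affect almost independence [Se 10, lemme 3]. Hence:

\smallskip
\n{\bf Corollary 1.} {\it If moreover $|\rb_\l(I_v)|=\l^{o(1)}$ for all $v\in S$, the whole family is almost independent.}

\smallskip
\n 2.4. For $\l\geqslant n$, let $\underline S_\l\subset\GL_{n,\F_\l}$ be Nori's group. It is generated by the one-parameter groups $t\mapsto u^t$, where $u\in\rb_\l(\G_k)$ has order $\l$. Fix $\l_0\in L$. Let $\underline G$ be the identity component of the Zariski closure of $\r_{\l_0}(\G_k)$, and let $r$ be the rank of the derived group of $\underline G$.

\smallskip
\n{\bf Theorem 2.} {\it Assume} (C), (P) {\it and} (W). {\it For all $\l\in L$ outside a sparse set, $\underline S_\l$ is semisimple of rank at least $r$.}

\smallskip
\n{\bf Corollary 2.} {\it Suppose moreover that $\underline G\supset\SL_n$. There is a sparse set $E$ such that, in suitable bases, the image of $\G_k$ in $\prod_{\l\in L-E}\GL_n(\Z_\l)$ contains $\prod_{\l\in L-E}\SL_n(\Z_\l)$.}

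\bigskip
\n{\bf \S3. Examples and counterexamples.}

\smallskip
\n 3.1. {\it Weakly compatible systems.} Suppose that, for almost all $\l$, the representation $\r_\l$ is crystalline above $\l$, with Hodge--Tate weights in a fixed interval. Then (W) holds by [FL 82]. So the theorems apply to every weakly compatible system whose Frobenius eigenvalues satisfy (P). Coefficients in a number field are handled by restriction of scalars.

\smallskip
\n 3.2. {\it Cohomology.} The cohomology of a smooth projective variety satisfies (C), (P) and (W). In this case [Se 10] and [Hu 15] already give the conclusions with a finite exceptional set.

\smallskip
\n 3.3. {\it The Frobenius hypotheses are needed.} The following is adapted from [Se 10, 3.4]. Take $k=\Q$ and fix a prime $p$. For $\l\neq p$, let $\r_\l:\G_\Q\to\Z_\l^\times$ be a character of the $\Z_p$-extension of $\Q$ whose order is the $p$-part of $\l-1$. These characters are unramified outside $p$ and satisfy (W).

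If the orders are unbounded on a subfamily, then over any finite extension two of its members have a common quotient of order $p$. So, to obtain almost independence, one must discard all the primes $\l\equiv1\pmod{p^j}$ for some $j$. They have positive density.

\bigskip
\n{\bf \S4. Characters of bounded amplitude.}

\smallskip
\n 4.1. In (1), the level $m$ may be replaced by any multiple, by repeating the digits $a_i$. Thus amplitudes add under products. It follows that (C), (P) and (W) are preserved by sums, duals, tensor products, exterior powers and finite extensions of $k$.

\smallskip
\n{\bf Lemma 1.} {\it Let $\psi$ have amplitude $\leqslant h$.}

a) {\it If $\psi^t=1$, with $t\geqslant1$ and $th\leqslant\l-2$, then $\psi=1$.}

b) {\it If $\psi$ extends to a character of the decomposition group and $2h\leqslant\l-2$, one can take $m$ in} (1) {\it to be the residue degree $f$ of $v$.}

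\smallskip
\n{\it Proof.} Suppose that $\omega^{\sum b_i\l^i}=1$, with $|b_i|\leqslant\l-2$. The exponent is divisible by $\l^m-1$ and is smaller than $\l^m-1$ in absolute value, so it is zero. Reducing modulo $\l$ repeatedly, we find that all $b_i$ vanish.

For a), take $b_i=ta_i$. For b), take $m$ divisible by $f$. We have $\psi^{\l^f}=\psi$, so the same remark gives $a_{i-f}=a_i$, with indices modulo $m$. It remains to note that $\omega^{(\l^m-1)/(\l^f-1)}$ is fundamental of level $f$.

\smallskip
\n 4.2. Let $\Sigma$ be the set of embeddings $k\to\Qb$. For $a\in k^\times$ and $e\in\Z^\Sigma$, put $a^e=\prod\sigma(a)^{e_\sigma}$. For each $\l$, fix a place $\lambda$ of $\Qb$ above $\l$, and identify its residue field with $\Fb$. Put
$$U=\prod_{v\in S}\mathcal O_v^\times .$$

Let $\chi:\G_k\to\Fb^\times$ be a one-dimensional Jordan--H\"older factor of $\rb_\l\otimes\Fb$; we say that $\chi$ {\it occurs} in $\rb_\l$. For large $\l$, Lemma 1 b) and class field theory (cf. [Se 72, \S\S1, 3]) give a vector $e$ with $|e_\sigma|\leqslant h$ and a continuous character $\theta:U\to\Fb^\times$ such that
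$$\chi(\Fr_{(a)})\equiv\theta(a)\,a^e\pmod\lambda\eqno(2)$$
for every totally positive $a\in k^\times$ that is a unit at $S$ and at $\l$. The group $\theta(U)$ is generated by the $\chi(I_v)$, for $v\in S$.

\bigskip
\n{\bf \S5. Ramification of the characters occurring modulo $\l$.}

\smallskip
\n 5.1. {\it A lemma on Weil numbers.}

\smallskip
\n{\bf Lemma 2.} {\it Let $v=(a)$ and $v'=(a')$ be primes of degree $1$ outside $S$, with $a,a'$ totally positive. Suppose that their residue characteristics $p,p'$ are distinct and unramified in $k$. Let $\alpha,\alpha'$ be roots of $P_v,P_{v'}$, and let $e\in\Z^\Sigma$. If
$$\alpha/a^e=\alpha'/a'^{\,e},$$
then this number is a root of unity.}

\smallskip
\n{\it Proof.} Call it $\beta$. By (P), it is a unit outside $p$ and also outside $p'$. So it is a unit.

Let $\tau:\Qb\to\C$ be an embedding, and let $c$ be the automorphism of $\Qb$ which corresponds under $\tau$ to complex conjugation. With $w=w(\alpha)$, we have
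$$\alpha\cdot c(\alpha)=p^w=\prod_\sigma\sigma(a)^w,$$
and hence
$$\beta\cdot c(\beta)=\prod_\sigma\sigma(a)^{\,w-e_\sigma-e_{c\sigma}}.$$
The product of the $\sigma(a)$ is $p$, which is unramified in the Galois closure of $k$. So the $\sigma(a)$ generate pairwise coprime proper ideals there. As $\beta\cdot c(\beta)$ is a unit, all the exponents vanish. Thus $|\tau\beta|=1$ for every $\tau$, and Kronecker's theorem applies.

\smallskip

The degree of $\beta$ is at most $n\cdot[k:\Q]!$. So its order divides an integer $N$ depending only on $n$ and $[k:\Q]$.

\smallskip
\n 5.2. {\it The main estimate.} Serre showed that characters modulo $\l$ of bounded amplitude and {\it bounded conductor} come from Hecke characters when $\l$ is large [Se 72, \S3.6]; see also [Kh 03]. We obtain a bound for the conductor outside a sparse set. The principle is the one used there: a congruence between two small algebraic numbers, modulo a large prime, is an equality.

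Call $\l\in L$ {\it exceptional} if it is large enough for (2) to hold, and if some character occurring in $\rb_\l$ has $\theta^N\neq1$. Choose such a character, and let $J(\l)$ be the order of its $\theta$.

\smallskip
\n{\bf Theorem 3.} {\it Assume} (C), (P) {\it and} (W). {\it There is a constant $C$ such that, for every $J\geqslant2$, the product of the exceptional primes with $J(\l)\leqslant J$ is at most $J^C$.

In particular, the exceptional primes form a sparse set, and each of them satisfies $J(\l)\geqslant\l^{1/C}$.}

\smallskip
\n{\it Proof.} The constants $C_i$ below depend neither on $J$ nor on $\l$. We construct one nonzero integer of size at most $J^C$ which is divisible by all the primes in question.

\smallskip
\n 5.2.1. {\it Two subgroups of $U$.} The group $U$ is the product of a finite group and of finitely many groups $\Z_p$. Let $U'$ be the intersection of the kernels of its continuous characters of prime order. It is open. Let $U_J$ be the intersection of the kernels of its continuous characters of order $\leqslant J$. Then $(U:U_J)\leqslant J^{C_1}$.

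\smallskip
\n 5.2.2. {\it Pairs of primes.} Fix a class $u\in U/U'$. Consider the primes $v\notin S$ of degree 1, with $p_v$ unramified in $k$, that have a totally positive generator $a_v$ in the class $u$. By the prime ideal theorem for ray classes, at least $X^{1/2}$ of them have norm $\leqslant X$ when $X$ is large. The totally positive units lying in $U'$ have finite index in the unit group. So we can choose $a_v$ with all its conjugates at most $C_2Nv$ in absolute value.

At most $[k:\Q]$ primes have a given residue characteristic. The pigeonhole principle therefore gives two such primes $v=(a)$ and $v'=(a')$ with
$$p_v\neq p_{v'},\qquad p_v,\,p_{v'}\leqslant J^{C_3},\qquad a\equiv a'\pmod{U_J}.$$
We fix one such pair for each $u$.

\smallskip
\n 5.2.3. {\it An integer.} For each of these pairs, form the numbers
$$(p_vp_{v'})^h\,(\alpha\,a'^{\,e}-\alpha'a^e),\eqno(3)$$
where $\alpha,\alpha'$ run through the roots of $P_v,P_{v'}$ and $|e_\sigma|\leqslant h$. They are algebraic integers. Their number and their degrees are bounded, and their conjugates have absolute value at most $J^{C_4}$.

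Let $D$ be the product of the $p_vp_{v'}$ and of the absolute norms of the nonzero numbers (3). Then $1\leqslant D\leqslant J^C$.

\smallskip
\n 5.2.4. {\it Divisibility.} Let $\l$ be exceptional, with $J(\l)\leqslant J$, and let $\chi,\theta,e$ be the corresponding data. Some power of $\theta^N$ has prime order, and so factors through $U/U'$. Choose a class $u$ on which this power is nontrivial, and take the pair $v,v'$ attached to $u$. Then
$$\theta(a)^N\neq1\qquad\hbox{and}\qquad\theta(a)=\theta(a').$$

If $\l$ is $p_v$ or $p_{v'}$, it divides $D$. Otherwise $\chi(\Fr_v)$ and $\chi(\Fr_{v'})$ are the reductions of roots $\alpha$ and $\alpha'$, and (2) gives
$$\alpha/a^e\equiv\theta(a)=\theta(a')\equiv\alpha'/a'^{\,e}\pmod\lambda .$$
If the two outer terms were equal, Lemma 2 would give $\theta(a)^N=1$. So the corresponding number (3) is nonzero. It is divisible by $\lambda$, and again $\l$ divides $D$. This proves the first assertion.

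Taking $J=J(\l)$ gives $\l\leqslant J(\l)^C$. Finally, all the conjugates of $\chi$ over $\F_\l$ occur in $\rb_\l$. So $\chi$ takes its values in an extension of degree $\leqslant n$, and $J(\l)\leqslant\l^n$. Taking $J=x^n$ shows that the exceptional set is sparse.

\bigskip
\n{\bf \S6. Linear groups over $\F_\l$.}

\smallskip

In this section, ``bounded'' means bounded in terms of $n$, and $\l$ is large in terms of $n$. For a profinite group $G$, we write $G^+$ for the closed subgroup generated by its pro-$\l$-subgroups.

\smallskip
\n 6.1. {\it Results quoted from} [Se 10].

\smallskip
(i) (Jordan; th.~3$'$.) A subquotient of $\GL_n(\F_\l)$ of order prime to $\l$ has an abelian normal subgroup of index at most $d(n)$.

(ii) (Nori, Artin; th.~4 and 5.) Let $\l\neq\l'$ be large. A finite simple subquotient of $\GL_n(\Z_\l)$ of order divisible by $\l$ is never isomorphic to a finite simple subquotient of $\GL_n(\Z_{\l'})$ of order divisible by $\l'$.

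(iii) (Lemme 2.) A family of continuous homomorphisms of profinite groups is independent if no two of the images have a common finite simple quotient.

\smallskip
\n 6.2. {\it Nori's group.} Let $G\subset\GL_n(\F_\l)$ act semisimply on $V=\Fb^{\,n}$, and let $\underline S$ be its Nori group, as in 2.4. By [No 87, th.~B and 3.6], $G^+$ is a normal subgroup of bounded index in $\underline S(\F_\l)$.

Since $u^t$ is a polynomial in $u$, the groups $G^+$ and $\underline S$ have the same invariant subspaces and the same commutant. By Clifford's theorem they act semisimply. Hence $\underline S$ is reductive. It is generated by unipotent subgroups, so it is semisimple.

The diagonalised maximal tori of the groups $\underline S$ belong to a finite list $\mathcal T$ of subtori of $\mathbf G_m^n$, independent of $\l$; here a subtorus is identified with its lattice of relations. See [Se 86] and [Hu 15, \S2]. We take $\mathcal T$ stable under permutation of the coordinates.

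\smallskip
\n[Indeed, $\underline S$ is a product of at most $2n^2$ of the groups $u^t$, so it has bounded degree. A diagonal maximal torus is a component of a linear section of $\underline S$, and so has bounded degree too.]

\smallskip
\n 6.3. {\it A module which detects $G/G^+$.} Let $M$ be the space of $G^+$-invariants in $\End(V)\oplus\bigwedge V$. The group $G/G^+$ acts on it. The use of such a module goes back to [Se 86].

\smallskip
\n{\bf Lemma 3.} {\it There are integers $b,b'\geqslant1$, depending only on $n$, with the following properties for all $g\in G$.}

a) {\it The eigenvalues of $g^b$ on $V$ can be written $t_j\xi_j^{\,b_j}$, for $1\leqslant j\leqslant n$. Here $(t_j)$ is the list of eigenvalues of an element of $\underline S(\Fb)$, each $\xi_j$ is an eigenvalue of $g$ on $M$, and $1\leqslant b_j\leqslant b$.}

b) {\it If $g$ acts trivially on $M$, then $g^{b'}\in G^+$.}

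\smallskip
\n{\it Proof.} The element $g$ normalises $\underline S$, whose group of outer automorphisms has bounded order. So there is an integer $a$, depending only on $n$, such that $g^a=sz$, with $s\in\underline S(\Fb)$ and $z$ centralising $\underline S$.

Write $V=\bigoplus V_i\otimes W_i$, where the $V_i$ are distinct irreducible $\underline S$-modules. Then $s$ acts on the $V_i$ and $z$ on the $W_i$. Let $y\in W_i$ be an eigenvector of $z$, with eigenvalue $\zeta$. The line $\det(V_i\otimes y)\subset\bigwedge V$ is fixed pointwise by $\underline S$, so it lies in $M$. On this line $g^a$ acts by $\zeta^{\dim V_i}$. Hence $\zeta^{\dim V_i}=\xi^a$ for some eigenvalue $\xi$ of $g$ on $M$. This gives a), with $b=a\cdot n!$.

Suppose now that $g$ acts trivially on $M$. Then $g$ commutes with the commutant of $\underline S$, and so does $z$. Thus $z$ is scalar on each $W_i$, and the computation above gives $z^{n!}=1$. Hence $g^b\in\underline S(\F_\l)$, and b) follows from 6.2.

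\bigskip
\n{\bf \S7. Proof of Theorem 1.}

\smallskip

Put $G_\l=\r_\l(\G_k)$ and $\overline G_\l=\rb_\l(\G_k)$. The kernel of $G_\l\to\overline G_\l$ is a pro-$\l$-group, so $G_\l/G_\l^+=\overline G_\l/\overline G_\l^+$. We shall discard finitely many primes at several points, beginning with those below $S$.

\smallskip
\n 7.1. {\it Reduction to characters.} Let $M_\l$ be the module of 6.3 for $\overline G_\l$. Let $Q_\l$ be the image of $\G_k$ in $\GL(M_\l)$; its order is prime to $\l$.

\smallskip
\n{\bf Lemma 4.} {\it There is a finite Galois extension $k_1/k$ such that, for almost all $\l$, the $\G_{k_1}$-module $M_\l$ is a sum of characters.}

\smallskip
\n{\it Proof.} By 6.1 (i), $Q_\l$ has an abelian normal subgroup $B$ of index at most $d=d(n)$. Let $R\subset\End(M_\l)$ be the commutative $\Fb$-algebra generated by $B$.

The image in $Q_\l$ of an inertia group above $\l$ is tame, hence cyclic. Let $\tau$ be a generator; then $\tau^{d!}\in B$. The characters of this inertia group on $M_\l$ have bounded amplitude. By Lemma 1 a), distinct characters have distinct $d!$-th powers when $\l$ is large. So $\tau$ is a polynomial in $\tau^{d!}$, and $\tau\in R$.

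Thus $Q_\l\cap R$ is an abelian normal subgroup of index at most $d$ which contains the images of all inertia groups above $\l$. The corresponding extension of $k$ has degree at most $d$ and is unramified at the finite places outside $S$. By the Hermite--Minkowski theorem there are finitely many such extensions. Their compositum is the required $k_1$.

\smallskip
\n 7.2. {\it The set $E$.} Apply Theorem 3 over $k_1$ to the family $\End(\r_\l)\oplus\bigwedge\r_\l$. Let $N$ be the corresponding integer, and let $E$ consist of the exceptional primes together with the finitely many discarded ones. It is sparse.

If $\l$ is exceptional, then $|\theta(U)|\geqslant\l^{1/C}$. The abelian group $\theta(U)$ is generated by a fixed number of subquotients of the groups $\rb_\l(I_v)$, with $v\in S$. This gives the last assertion of Theorem 1.

\smallskip
\n{\bf Lemma 5.} {\it There is an integer $N'\geqslant1$ which kills the image of $I_v$ in $G_\l/G_\l^+$, for all $v\in S$ and all $\l\in L-E$.}

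\smallskip
\n{\it Proof.} Let $\gamma\in I_v$. Then $\gamma^{[k_1:k]}$ lies in an inertia group of $k_1$ above $S$. The characters of $\G_{k_1}$ on $M_\l$ occur in the reduction of $\End(\r_\l)\oplus\bigwedge\r_\l$, and $\l$ is not exceptional. So $\gamma^{N[k_1:k]}$ acts trivially on $M_\l$. Now apply Lemma 3 b).

\smallskip
\n 7.3. {\it The groups $H_\l$.} From here on we follow [Se 10, \S8], with Lemma 5 in place of semistability. Let $\l\in L-E$. Let $\Delta_\l$ be the closed subgroup of $\G_k$ generated by all inertia groups above $\l$. It is normal. Put
$$A_\l=\r_\l(\Delta_\l),\qquad H_\l=G_\l/G_\l^+A_\l .$$
The map $\G_k\to H_\l$ is unramified at the finite places outside $S$. By 6.1 (i) and the Hermite--Minkowski theorem, there is a finite Galois extension $k_2/k$, with the same ramification property, such that $\G_{k_2}$ has abelian image in every $H_\l$.

Let $h_2$ be the narrow class number of $k_2$. By Lemma 5, these abelian images are killed by $N'h_2$. Let $k'$ be the largest abelian extension of $k_2$ of exponent dividing $N'h_2$ that is unramified at the finite places not above $S$. It is finite and Galois over $k$, and $\G_{k'}$ has trivial image in every $H_\l$.

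\smallskip
\n 7.4. {\it End of the proof.} Discard the primes $\l\leqslant[k':k]$, and put $G'_\l=\r_\l(\G_{k'})$. This is a normal subgroup of $G_\l$ of index prime to $\l$, so it contains $G_\l^+$. Since $k'/k$ is unramified above $\l$, we have $\Delta_\l\subset\G_{k'}$. Together with 7.3, this gives
$$G'_\l=G_\l^+A_\l .$$
Hence every finite simple quotient of $G'_\l/A_\l$ has order divisible by $\l$. By 6.1 (ii) and (iii), the map $\G_{k'}\to\prod G'_\l/A_\l$ is onto.

By (C), $\r_{\l'}$ is trivial on $\Delta_\l$ for $\l'\neq\l$. So the image of $\G_{k'}$ in $\prod G'_\l$ contains each $A_\l$, and, being closed, it contains $\prod A_\l$. It is therefore the whole of $\prod G'_\l$. This proves Theorem 1.

\bigskip
\n{\bf \S8. Proof of Theorem 2 and of Corollary 2.}

\smallskip

Keep $k_1$, $N$ and $E$ as in \S7, and $b$ as in Lemma 3. We use the notation of 4.2 over $k_1$. Semisimplicity was proved in 6.2. Suppose that $\underline S_\l$ has rank less than $r$ for infinitely many $\l\in L-E$; we derive a contradiction.

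\smallskip
\n 8.1. {\it The characters of $M_\l$.} Let $\l\in L-E$, and let $\chi$ be a character of $\G_{k_1}$ on $M_\l$. Since $\theta^N=1$, formula (2) gives
$$\chi(\Fr_{(a)})^N\equiv a^{Ne}\pmod\lambda.\eqno(4)$$
In particular $u^{Ne}\equiv1\pmod\lambda$ for every totally positive unit $u$. These units form a finitely generated group, and there are finitely many possible $e$. So $u^{Ne}=1$ for all such $u$ as soon as $\l$ is large.

Thus, for large $\l$, the vectors $Nb_je$ with $1\leqslant b_j\leqslant b$ lie in a fixed finite set $\mathcal E$ of vectors $\varepsilon$ such that $a\mapsto a^\varepsilon$ is trivial on the totally positive units.

\smallskip
\n 8.2. {\it Exact relations.} Let $v=(a)$ be a prime of $k_1$ not above $S$, with $a$ totally positive. Apply Lemma 3 a) to $\rb_\l(\Fr_v)^N$, and use (4). For infinitely many $\l$, we obtain an ordering $\alpha_1,\dots,\alpha_n$ of the roots of $P_v$, vectors $\varepsilon_j\in\mathcal E$, and a torus $T\in\mathcal T$ of dimension less than $r$, such that
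$$\bigl(\alpha_1^{Nb}a^{-\varepsilon_1},\dots,\alpha_n^{Nb}a^{-\varepsilon_n}\bigr)\in T\eqno(5)$$
modulo $\lambda$. There are finitely many choices, so one of them serves for infinitely many $\l$. For that choice, (5) holds in $\Qb$.

\smallskip
\n 8.3. {\it Passage to $\l_0$.} Fix an embedding $\Qb\to\overline{\Q}_{\l_0}$. For $\varepsilon\in\mathcal E$, class field theory gives a continuous character
$$\varphi_\varepsilon:\G_{k_1}\to\overline{\Q}_{\l_0}^\times$$
with $\varphi_\varepsilon(\Fr_v)=a^\varepsilon$ for all $v=(a)$ as above that are prime to $\l_0$ [Se 68, Ch.~II].

Let $\G''$ be the open subgroup of $\G_{k_1}$ which fixes the narrow Hilbert class field. By Chebotarev's theorem, the Frobenius elements of these $v$ are dense in $\G''$. Let $\underline G'$ be the identity component of the Zariski closure of the image of $\G''$ in $\GL_n\times\mathbf G_m^{\mathcal E}$, under $(\r_{\l_0},(\varphi_\varepsilon))$.

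The existence of an ordering, of vectors $\varepsilon_j$ and of a torus $T$ as in (5) is a Zariski closed condition on $\GL_n\times\mathbf G_m^{\mathcal E}$. This is because the map from eigenvalues to characteristic polynomials is finite. By 8.2, the condition holds on all of $\underline G'$.

The derived group of $\underline G'$ is $\underline G^{\rm der}\times1$. Take a maximal torus of $\underline G^{\rm der}$ and diagonalise it. Raising to the power $Nb$ is surjective on this torus. So it lies in a finite union of tori of dimension less than $r$. But its dimension is $r$. This contradiction proves Theorem 2.

\smallskip
\n 8.4. {\it The case of $\SL_n$.} If $\underline G\supset\SL_n$, then $r=n-1$. The only connected semisimple subgroup of $\GL_n$ of rank $n-1$ is $\SL_n$. So, outside a sparse set, $\overline G_\l$ contains $\SL_n(\F_\l)$.

Choose a basis of a stable lattice. The closed commutator subgroup of $G_\l$ is then a subgroup of $\SL_n(\Z_\l)$ which maps onto $\SL_n(\F_\l)$. For $\l\geqslant5$ it is the whole of $\SL_n(\Z_\l)$ [Se 68, IV.3.4, Lemma 3 and Exercise 1].

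Hence $\SL_n(\Z_\l)\subset G_\l^+\subset G'_\l$, and Corollary 2 follows from 7.4.

\begin{center}{\bf References}\end{center}

[BGP 18] G. B\"ockle, W. Gajda \& S. Petersen, {\it Independence of $\l$-adic representations of geometric Galois groups}, J. reine angew. Math. {\bf 736} (2018), 69--93.

[BH 26] G. B\"ockle \& C.Y. Hui, {\it On coefficients, potentially abelian quotients, and residual irreducibility of compatible systems}, arXiv:2602.16452.

[FL 82] J-M. Fontaine \& G. Laffaille, {\it Construction de repr\'esentations $p$-adiques}, Ann. Sci. ENS {\bf 15} (1982), 547--608.

[GP 13] W. Gajda \& S. Petersen, {\it Independence of $\l$-adic Galois representations over function fields}, Compositio Math. {\bf 149} (2013), 1091--1107.

[Hu 15] C.Y. Hui, {\it $\l$-independence for compatible systems of (mod $\l$) representations}, Compositio Math. {\bf 151} (2015), 1215--1241.

[Kh 03] C. Khare, {\it Compatible systems of mod $p$ Galois representations and Hecke characters}, Math. Res. Lett. {\bf 10} (2003), 71--83.

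[La 95] M. Larsen, {\it Maximality of Galois actions for compatible systems}, Duke Math. J. {\bf 80} (1995), 601--630.

[Le 26] W. Lee, {\it On algebraic monodromy groups of odd spin and half-spin representations}, arXiv:2612.35208.

[No 87] M.V. Nori, {\it On subgroups of $\GL_n(\F_p)$}, Invent. math. {\bf 88} (1987), 257--275.

[PSW 18] S. Patrikis, A. Snowden \& A. Wiles, {\it Residual irreducibility of compatible systems}, IMRN (2018), 571--587.

[Se 68] J-P. Serre, {\it Abelian $\l$-adic Representations and Elliptic Curves}, Benjamin, 1968.

[Se 72] ------ , {\it Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. math. {\bf 15} (1972), 259--331.

[Se 86] ------ , {\it Lettre \`a Marie-France Vign\'eras du 10/2/1986} (= Oe. IV, no.~137).

[Se 10] ------ , {\it Un crit\`ere d'ind\'ependance pour une famille de repr\'esentations $\l$-adiques}, arXiv, 2010; Comment. Math. Helv. {\bf 88} (2013), 541--554.

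\end{document}
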